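\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Mat}{\operatorname{M}}

\title{Group Algebras Do Not Determine Sylow Normalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
Let $G$ and $H$ be finite groups with Sylow $p$-subgroups $P$ and $Q$, and suppose that their group algebras over an algebraically closed field of characteristic $p$ are isomorphic. Hanaki asked whether $N_H(Q)/Q$ must be abelian if $N_G(P)/P$ is, and remarked that this seems difficult even for $p$-nilpotent groups.

We give a negative answer for every prime $p$ and every prescribed non-trivial Sylow subgroup. Our examples come from two automorphisms of one $p'$-group that fix equally many irreducible characters of each degree but have very different centralizers. We obtain the following results.
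\begin{itemize}
\item There are $p$-nilpotent counterexamples whose order has only two prime divisors and whose group algebras are isomorphic over every field of characteristic $p$. For odd $p$, they are isomorphic over every field of characteristic other than $2$.
\item The group algebra in characteristic $p$ does not determine the number of Sylow $p$-subgroups, the set of primes dividing $|N_G(P)|$, or whether $N_G(P)/P$ is nilpotent.
\end{itemize}
\end{abstract}

\section{Group algebras and Sylow normalizers}

Which properties of a finite group can be read off from its group algebra? This question goes back to Brauer's list of problems~\cite{Brauer63}. The group itself cannot be recovered. Dade~\cite{Dade71} found non-isomorphic groups with isomorphic group algebras over every field. Garc\'ia-Lucas, Margolis, and del R\'io~\cite{GMR22} found non-isomorphic $2$-groups with isomorphic group algebras in characteristic $2$; see~\cite{Margolis22} for a survey. For individual properties the answer varies. The complex group algebra determines nilpotency~\cite{Isaacs86}, for instance, but not supersolvability~\cite{Hawkes94}.

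In characteristic $p$ it is natural to ask about the $p$-local structure. Navarro and Sambale~\cite{NS18} study this for defect groups of blocks. We are concerned with the other part of a Sylow normalizer, the $p'$-group $N_G(P)/P$. The following question was posed by Hanaki~\cite{Hanaki00}.

\begin{quote}
Let $k$ be an algebraically closed field of characteristic $p$, and let $G$ and $H$ be finite groups with Sylow $p$-subgroups $P$ and $Q$. If $kG\cong kH$ and $N_G(P)/P$ is abelian, is $N_H(Q)/Q$ abelian?
\end{quote}

Hanaki considers $p$-nilpotent groups and groups of $p$-length one. In the $p$-nilpotent case he obtains necessary conditions for $N_G(P)/P$ to be abelian, and leaves the question open. We know of no later solution.

There is a good reason to hope for a positive answer in that case. A $p$-nilpotent group has the form $G=K\rtimes P$ with $K$ a $p'$-group. Then $N_G(P)=C_K(P)\times P$, so that $N_G(P)/P\cong C_K(P)$, and $G$ has $|K:C_K(P)|$ Sylow $p$-subgroups. The characters of $C_K(P)$ are counted by the Glauberman correspondence~\cite{Glauberman68}.

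\begin{theorem}[Glauberman]\label{thm:glauberman}
If a finite $p$-group $P$ acts on a finite $p'$-group $K$, then the number of $P$-invariant irreducible characters of $K$ equals the number of conjugacy classes of $C_K(P)$.
\end{theorem}

By Clifford theory, the $P$-invariant characters of $K$ correspond bijectively to the simple $kG$-modules of dimension prime to $p$. Hence $kG$ determines the class number of $N_G(P)/P$. Since a group is abelian exactly when its class number equals its order, a positive answer would follow if $kG$ also determined the number of Sylow $p$-subgroups.

We show that it determines neither property. Section~\ref{sec:rings} reduces the problem to counting invariant characters by degree. Section~\ref{sec:construction} gives two constructions, which prove Theorems~\ref{thm:main} and~\ref{thm:nilpotent}.

\section{Group rings of coprime extensions}\label{sec:rings}

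Throughout, $P$ is a non-trivial finite $p$-group. We fix an epimorphism $\pi\colon P\to\Z/p\Z$ with kernel $P_0$. For a finite $p'$-group $K$ and an automorphism $\sigma$ with $\sigma^p=1$, we put
\[
G_\sigma:=K\rtimes P,\qquad\text{where $g\in P$ acts as $\sigma^{\pi(g)}$.}
\]
Thus $N_{G_\sigma}(P)/P\cong C_K(\sigma)$. We record the degrees of the invariant characters in the formal sum
\[
\D(K,\sigma):=\sum_{\chi\in\Irr(K),\ \chi^\sigma=\chi}[\chi(1)].
\]
Such sums are multiplied by the rule $[a][b]=[ab]$, and we write $1$ for $[1]$. Then
\begin{equation}\label{eq:product}
\D(K_1\times K_2,\sigma_1\times\sigma_2)=\D(K_1,\sigma_1)\,\D(K_2,\sigma_2).
\end{equation}

All our groups $K$ have the form $A\rtimes X$ with $A$ and $X$ abelian. Their characters are given by the method of little groups~\cite[Sect.~8.2]{Serre77}, which we use in the following form. For $\theta\in\Irr(A)$ let $X_\theta$ be its stabilizer in $X$, and let $U_\theta:=AX_\theta$. The linear characters of $U_\theta$ that extend $\theta$ are the maps
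\[
\psi(ax)=\theta(a)\xi(x),\qquad \xi\in\Irr(X_\theta).
\]
Let $\Psi$ be the set of all these characters, for all $\theta$. The group $K$ acts on $\Psi$, and the stabilizer of $\psi$ is its domain $U_\theta$. Induction gives a bijection from the $K$-orbits on $\Psi$ to $\Irr(K)$, and the size of an orbit is the degree of the corresponding character. This bijection commutes with all automorphisms of $K$ that preserve $A$.

The next lemma is standard Clifford theory. We give the proof because we want to keep the coefficient ring small. We write $\zeta_e$ for a primitive $e$-th root of unity.

\begin{lemma}\label{lem:ring}
Let $K=A\rtimes X$, where $A$ and $X$ are abelian of exponent dividing $e$, and $p\nmid e$. Let $\Gamma\leq\Gal(\Q(\zeta_e)/\Q)$, and assume that either $\Gamma=1$, or $e$ is prime and $p\nmid|\Gamma|$. Put $S:=\Z[1/e,\zeta_e]$ and $R:=S^\Gamma$.

Let $\alpha$ and $\beta$ be automorphisms of $K$ that preserve $A$ and satisfy $\alpha^p=\beta^p=1$. If $\D(K,\alpha)=\D(K,\beta)$, then $RG_\alpha\cong RG_\beta$ as $R$-algebras.
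\end{lemma}

\begin{proof}
Let $\sigma\in\{\alpha,\beta\}$ and $G:=G_\sigma$. Let $n_d$ be the number of non-trivial irreducible characters of $K$ of degree $d$, and let $a_d$ be the number of those that are $\sigma$-invariant. It suffices to show that
\begin{equation}\label{eq:decomposition}
RG\;\cong\;RP\times\prod_d \Mat_d(SP)^{a_d/|\Gamma|}\times\prod_d\Mat_{pd}(SP_0)^{(n_d-a_d)/(p|\Gamma|)}.
\end{equation}

For $\psi\in\Psi$ with domain $U$, let $e_\psi:=|U|^{-1}\sum_{u\in U}\psi(u^{-1})u\in SK$. If $\psi$ is given by $\theta$ and $\xi$, then $e_\psi$ is the product of the two commuting idempotents $e_\theta\in SA$ and $e_\xi\in SX_\theta$. Hence the $e_\psi$ are pairwise orthogonal and sum to $1$. The groups $G$ and $\Gamma$ permute $\Psi$, and their actions commute. The trivial character of $K$ gives a central idempotent of $RG$ and accounts for the factor $RP$.

Now let $\psi\in\Psi$ be non-trivial, with domain $U$, and let $d:=|K:U|$. The group $\Gamma$ acts freely on the orbit $\Gamma\psi$, because either $\Gamma=1$ or $\psi$ has prime order $e$. The idempotent $\varepsilon:=\sum_{\gamma\in\Gamma}e_{\gamma\psi}$ lies in $RU$. We claim that $\psi$ induces an isomorphism
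\[
\varepsilon RU\cong S.
\]
This is clear if $\Gamma=1$. Otherwise choose $u\in U$ with $\psi(u)=\zeta_e$, and put $f(t):=\prod_{\gamma}(t-\gamma\zeta_e)\in R[t]$. Differences of distinct $e$-th roots of unity are units of $S$, so $t\mapsto\varepsilon u$ gives an isomorphism $S[t]/(f)\cong\varepsilon SU$. Taking $\Gamma$-invariants, we get $\varepsilon RU\cong R[t]/(f)\cong S$, as claimed.

Let $T$ be the stabilizer of $\varepsilon$ in $G$. Its action on $\Gamma\psi$ defines a homomorphism $T\to\Gamma$. Since $|\Gamma|$ and $|G|$ are coprime, $T$ fixes $\psi$. Consequently $T\cap K=U$, and $T$ centralizes $\varepsilon RU$. The quotient $T/U$ is isomorphic to the stabilizer $P_1\leq P$ of the $K$-orbit of $\psi$. Here $P_1=P$ if the character induced from $\psi$ is $\sigma$-invariant, and $P_1=P_0$ otherwise. A Sylow $p$-subgroup of $T$ is a complement to $U$, and therefore $\varepsilon RT\cong SP_1$.

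Distinct $G$-conjugates of $\varepsilon$ are orthogonal. Their sum is thus a central idempotent, and the corresponding factor of $RG$ is
\[
\Mat_{|G:T|}(\varepsilon RT)\cong\Mat_{d\,|P:P_1|}(SP_1).
\]
These factors correspond to the orbits of $G\times\Gamma$ on the non-trivial elements of $\Psi$. The orbit of $\psi$ has $|\Gamma|\,|G:T|$ elements, so it accounts for $|\Gamma|\,|P:P_1|$ irreducible characters of $K$ of degree $d$. This proves~\eqref{eq:decomposition}.
\end{proof}

\section{Two automorphisms with the same invariant degrees}\label{sec:construction}

For a prime $q\neq p$, let $\Gamma$ be the largest $p'$-subgroup of the cyclic group $\Gal(\Q(\zeta_q)/\Q)$, and put $R_{p,q}:=\Z[1/q,\zeta_q]^\Gamma$. If $p\nmid q-1$, this ring is just $\Z[1/q]$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $P$ be a non-trivial finite $p$-group and let $q\neq p$ be a prime. There are a $q$-group $K$ of class two and two semidirect products $G$ and $H$ of $K$ by $P$ such that
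\begin{enumerate}
\item $R_{p,q}G\cong R_{p,q}H$;
\item $N_G(P)/P$ is elementary abelian, while $N_H(P)/P$ is not abelian;
\item $G$ has more Sylow $p$-subgroups than $H$.
\end{enumerate}
\end{theorem}

The proof has three steps. We first find a non-abelian $q$-group whose class number is a power of $q$. We then make it the centralizer of an automorphism of a larger group, all of whose non-linear characters have the same degree. Its invariant characters can now be matched with those of a second group, in which the centralizer is abelian. Finally, we take the product of the two groups, so that the non-invariant characters match as well.

Fix a finite field $F$ of characteristic $q$ whose order $w$ satisfies $p\mid w-1$, and an element $\eta\in F^\times$ of order $p$. Vector spaces and linear maps are over $F$.

\subparagraph{Groups from bilinear maps.}
For a bilinear map $b\colon X\times Y\to Z$, let $K(b)$ be the set $X\times Y\times Z$ with the multiplication
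\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+b(x,y')).
\]
This group has class at most two. It equals $A\rtimes X$, where $A=Y\oplus Z$ and $x$ acts by $(y,z)\mapsto(y,z+b(x,y))$.

Suppose that $\sigma$ acts linearly on $X$, $Y$, and $Z$, with $\sigma^p=1$ and $b(\sigma x,\sigma y)=\sigma b(x,y)$. Then $\sigma$ is an automorphism of $K(b)$ that preserves $A$, and its centralizer is $X^\sigma\times Y^\sigma\times Z^\sigma$. For $\lambda\in Z^*$, let $\rho(\lambda)$ be the rank of the bilinear form $\lambda\circ b$, and let $\rho^\sigma(\lambda)$ be the rank of its restriction to $X^\sigma\times Y^\sigma$.

Counting characters by the ranks of such forms is a well-known method; see~\cite{OV15}. We need it for invariant characters.

\begin{lemma}\label{lem:count}
With this notation,
\[
\D(K(b),\sigma)=\sum_{\lambda\in (Z^*)^\sigma} w^{\dim X^\sigma+\dim Y^\sigma-2\rho^\sigma(\lambda)}\,[w^{\rho(\lambda)}].
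\]
\end{lemma}

\begin{proof}
By composing with a fixed non-trivial additive character of $F$, we identify the characters of a vector space with its linear functionals. For $\lambda\in Z^*$, let $X_\lambda$ and $Y_\lambda$ be the left and right kernels of $\lambda\circ b$.

A character of $A$ is a pair $(\mu,\lambda)\in Y^*\times Z^*$. The action of $X$ fixes $\lambda$ and translates $\mu$ by the functionals $\lambda(b(x,\cdot))$, which form the annihilator of $Y_\lambda$. The stabilizer is $X_\lambda$. So $\Irr(K(b))$ is parametrized, compatibly with $\sigma$, by the triples
\[
(\lambda,\nu,\xi)\in Z^*\times Y_\lambda^*\times X_\lambda^*,
\]
and such a triple gives a character of degree $|X:X_\lambda|=w^{\rho(\lambda)}$.

Let $\lambda$ be fixed by $\sigma$. As $\sigma$ is semisimple, the number of fixed pairs $(\nu,\xi)$ is $|Y_\lambda^\sigma|\,|X_\lambda^\sigma|$. The form $\lambda\circ b$ is $\sigma$-invariant, so $X^\sigma$ is orthogonal to $(\sigma-1)Y$, which is a complement to $Y^\sigma$. Hence $X_\lambda^\sigma$ is the left kernel of the restriction of the form to $X^\sigma\times Y^\sigma$, and has dimension $\dim X^\sigma-\rho^\sigma(\lambda)$. The same argument applies to $Y_\lambda^\sigma$.
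\end{proof}

Every group $K(b)$ has the automorphism $\kappa\colon(x,y,z)\mapsto(x,\eta y,\eta z)$. It fixes no non-zero $\lambda$, and thus
\begin{equation}\label{eq:kappa}
C_{K(b)}(\kappa)=X,\qquad \D(K(b),\kappa)=w^{\dim X}.
\end{equation}

\subparagraph{The non-abelian centralizer.}
Let $n:=w^2$ and $\Lambda:=F[t]/(t^n)$. Put $X_0:=\Lambda$ and $Y_0:=Z:=\Lambda\oplus\Lambda$, and let
\[
b_0\colon X_0\times Y_0\to Z,\qquad (u,v)\mapsto uv.
\]
The group $K(b_0)$ is non-abelian of order $w^{5n}$. We write $\rho_0(\lambda)$ for the rank of $\lambda\circ b_0$.

\begin{lemma}\label{lem:flag}
$\sum_{\lambda\in Z^*\setminus\{0\}}w^{-2\rho_0(\lambda)}=w^2-1$.
\end{lemma}

\begin{proof}
The left kernel of $\lambda\circ b_0$ is the ideal $(t^i)$, where $i$ is minimal with $\lambda(t^iZ)=0$. Hence $\rho_0(\lambda)=i$. Exactly $w^{2i}$ functionals vanish on $t^iZ$, for $0\leq i\leq n$. The sum is therefore
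\[
\sum_{i=1}^n(w^{2i}-w^{2i-2})\,w^{-2i}=n(1-w^{-2})=w^2-1.\qedhere
\]
\end{proof}

The function $\rho_0$ is constant on the non-zero elements of each one-dimensional subspace $\ell\leq Z^*$. We denote this value by $\rho_0(\ell)$ and put
\[
h:=\sum_{\ell}\rho_0(\ell),\qquad \Delta:=1+(w^2-1)[w^h].
\]

\begin{lemma}\label{lem:nonabelian}
There are a bilinear map $b\colon X\times Y\to Z$ with $\dim X=n+h$ and an automorphism $\tau$ of $K(b)$, of the kind considered in Lemma~\ref{lem:count}, such that
\[
C_{K(b)}(\tau)\cong K(b_0)\qquad\text{and}\qquad \D(K(b),\tau)=w^{3n}\Delta.
\]
\end{lemma}

\begin{proof}
For each one-dimensional subspace $\ell\leq Z^*$, let $Z_\ell\leq Z$ be the hyperplane annihilated by $\ell$, and define
\[
b_\ell\colon F\times Z_\ell\to Z,\qquad (c,z)\mapsto cz.
\]
The form $\lambda\circ b_\ell$ has rank $0$ if $\lambda\in\ell$, and rank $1$ otherwise. Let $b_1\colon X_1\times Y_1\to Z$ be the orthogonal sum, with common target $Z$, of $\rho_0(\ell)$ copies of $b_\ell$ for every $\ell$. Then $\dim X_1=h$. For $\lambda\neq0$, the rank of $\lambda\circ b_1$ is $h-\rho_0(\lambda)$.

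Put $X:=X_0\oplus X_1$ and $Y:=Y_0\oplus Y_1$, and let $b$ be the orthogonal sum of $b_0$ and $b_1$. Then $\lambda\circ b$ has rank $h$ for every $\lambda\neq0$. Let $\tau$ act trivially on $X_0$, $Y_0$, and $Z$, as $\eta$ on $X_1$, and as $\eta^{-1}$ on $Y_1$. This action is compatible with $b$, its centralizer is $K(b_0)$, and $\rho^\tau=\rho_0$. Lemmas~\ref{lem:count} and~\ref{lem:flag} give
\[
\D(K(b),\tau)=w^{3n}\Bigl(1+\sum_{\lambda\neq0}w^{-2\rho_0(\lambda)}[w^h]\Bigr)=w^{3n}\Delta.\qedhere
\]
\end{proof}

\subparagraph{The abelian centralizer.}
Put $X':=F^h$, $Y':=(F^2)^h$, and $Z':=F^2$, and let
\[
b'\colon X'\times Y'\to Z',\qquad \bigl((c_i),(z_i)\bigr)\mapsto\sum_{i=1}^h c_iz_i.
\]
For every non-zero functional $\lambda$ on $Z'$, the form $\lambda\circ b'$ has rank $h$. Let $\tau'$ act as $\eta$ on $X'$, as $\eta^{-1}$ on $Y'$, and trivially on $Z'$. By Lemma~\ref{lem:count},
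\begin{equation}\label{eq:abelian}
C_{K(b')}(\tau')\cong F^2,\qquad \D(K(b'),\tau')=\Delta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K:=K(b')\times K(b)\times F^{2n}$, with $b$ as in Lemma~\ref{lem:nonabelian}. We define two automorphisms factor by factor:
\[
\alpha:=\tau'\times\kappa\times\mathrm{id},\qquad \beta:=\kappa\times\tau\times\eta.
\]
Put $G:=G_\alpha$ and $H:=G_\beta$. From~\eqref{eq:product}, \eqref{eq:kappa}, \eqref{eq:abelian}, and Lemma~\ref{lem:nonabelian} we obtain
\[
\D(K,\alpha)=\Delta\cdot w^{n+h}\cdot w^{2n}=w^h\cdot w^{3n}\Delta\cdot1=\D(K,\beta).
\]
The group $K$ is the semidirect product of the elementary abelian $q$-groups $A=Y'\oplus Z'\oplus Y\oplus Z\oplus F^{2n}$ and $X'\oplus X$, and both automorphisms preserve $A$. So Lemma~\ref{lem:ring}, with $e=q$, proves the first assertion.

The centralizers are
\[
C_K(\alpha)\cong F^2\times F^{n+h}\times F^{2n}\qquad\text{and}\qquad C_K(\beta)\cong F^h\times K(b_0).
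\]
The first is elementary abelian of order $w^{3n+h+2}$. The second is non-abelian of order $w^{5n+h}$. In particular, $G$ has $w^{2n-2}$ times as many Sylow $p$-subgroups as $H$.
\end{proof}

\subparagraph{A variant with Frobenius groups.}
In Theorem~\ref{thm:main}, both quotients $N_G(P)/P$ and $N_H(P)/P$ are $q$-groups. If we allow more primes, the same exchange of automorphisms destroys nilpotency as well.

\begin{theorem}\label{thm:nilpotent}
Let $P$ be a non-trivial finite $p$-group. There are a metabelian $p'$-group $K$ and two semidirect products $G$ and $H$ of $K$ by $P$ such that
\begin{enumerate}
\item $kG\cong kH$ for every algebraically closed field $k$ of characteristic $0$ or $p$;
\item $N_G(P)/P$ is abelian, while $N_H(P)/P$ is not nilpotent;
\item $|N_G(P)|$ and $|N_H(P)|$ have different sets of prime divisors.
\end{enumerate}
\end{theorem}

We use the following special case of the Maynard--Tao theorem on prime values of linear forms~\cite{Maynard16,Granville15}. There is a constant $c$ such that, for any $c$ distinct positive integers $a_1,\dots,a_c$, there are infinitely many positive integers $u$ for which at least two of the numbers $a_iu+1$ are prime.

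\begin{lemma}\label{lem:primes}
Let $r$ be a prime with $r\equiv1\pmod p$. There are a power $m>1$ of $r$ and primes $x$ and $y$ such that $y\equiv1\pmod{pm}$ and $x-1=m^2(y-1)$.
\end{lemma}

\begin{proof}
Take $a_i:=pr^{c+2i}$ for $1\leq i\leq c$. Choose $u$ and $i<j$ such that $y:=a_iu+1$ and $x:=a_ju+1$ are prime, and put $m:=r^{j-i}$.
\end{proof}

\begin{lemma}\label{lem:frobenius}
Let $L=W\rtimes M$ be a Frobenius $p'$-group with abelian kernel $W$ and cyclic complement $M$ of order $m$. Let $\sigma$ be an automorphism with $\sigma^p=1$ that preserves $W$ and $M$. Then $C_L(\sigma)=W^\sigma\rtimes M^\sigma$ and
\[
\D(L,\sigma)=|M^\sigma|+\frac{|W^\sigma|-1}{|M^\sigma|}\,[m].
\]
\end{lemma}

\begin{proof}
The description of the centralizer is immediate. The linear characters of $L$ are those of $M$, and $|M^\sigma|$ of them are invariant. The other irreducible characters have degree $m$ and correspond to the $M$-orbits on $\Irr(W)\setminus\{1\}$, all of which are regular. As $p\nmid m$, an invariant orbit contains a $\sigma$-fixed character $\theta$. By regularity, $\theta^a$ is then fixed if and only if $a\in M^\sigma$. Since $\sigma$ fixes exactly $|W^\sigma|-1$ non-trivial characters of $W$, the formula follows.
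\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
Choose a prime $r\equiv1\pmod p$, and take $m$, $x$, and $y$ as in Lemma~\ref{lem:primes}. Let $s$ be an integer of multiplicative order $p$ modulo $m$. Since $m$ is a power of $r\neq p$, the number $s-1$ is a unit modulo $m$. Let $\omega\in\F_y^\times$ have order $m$. We define three groups, with two automorphisms each.
\begin{itemize}
\item Let $L_1:=\F_y^{\,p}\rtimes\langle a\rangle$, where $a$ has order $m$ and multiplies the coordinate with index $i\in\Z/p\Z$ by $\omega^{s^i}$. This is a Frobenius group. Let $\alpha_1$ map $(v_i)_i$ to $(v_{i+1})_i$ and $a$ to $a^s$. This is an automorphism of order $p$, because the shift conjugates the action of $a$ to that of $a^s$. Let $\beta_1$ fix $a$ and act on $\F_y^{\,p}$ as a scalar of order $p$.
\item Let $L_2:=\F_x\rtimes C_m$ be the Frobenius group in which $C_m\leq\F_x^\times$ acts by multiplication. Let $\alpha_2$ fix $C_m$ and act on $\F_x$ as a scalar of order $p$. Let $\beta_2$ be the identity.
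\item Let $L_3:=C_m$. Let $\alpha_3$ be the identity and let $\beta_3$ be the $s$-th power map.
\end{itemize}
Lemma~\ref{lem:frobenius} gives the entries for $L_1$ and $L_2$ in the following table, and those for $L_3$ are clear.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$i$ & $C_{L_i}(\alpha_i)$ & $\D(L_i,\alpha_i)$ & $C_{L_i}(\beta_i)$ & $\D(L_i,\beta_i)$\\
\midrule
$1$ & $C_y$ & $1+(y-1)[m]$ & $C_m$ & $m$\\
$2$ & $C_m$ & $m$ & $L_2$ & $m+\frac{x-1}{m}[m]$\\
$3$ & $C_m$ & $m$ & $1$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
Let $K:=L_1\times L_2\times L_3$, with the product automorphisms $\alpha$ and $\beta$. Then
\[
\D(K,\alpha)=m^2+m^2(y-1)[m]=m^2+(x-1)[m]=\D(K,\beta).
\]
We apply Lemma~\ref{lem:ring} with $A=\F_y^{\,p}\times\F_x$, $e=mxy$, and $\Gamma=1$. It shows that $G:=G_\alpha$ and $H:=G_\beta$ have isomorphic group rings over $\Z[1/e,\zeta_e]$. This ring maps to every algebraically closed field of characteristic $0$ or $p$.

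Finally, $C_K(\alpha)\cong C_y\times C_m\times C_m$ is abelian of order $m^2y$, whereas $C_K(\beta)\cong C_m\times L_2$ has order $m^2x$ and is not nilpotent.
\end{proof}

For example, when $P=C_2$ we may take $m=3$, $y=13$, and $x=109$. Both groups then have order $2\cdot3^3\cdot13^2\cdot109$. The first has $4251$ Sylow $2$-subgroups and the second has $507$.

\section{Conclusion}

Theorem~\ref{thm:main} answers Hanaki's question over all fields of characteristic $p$, including the prime field. For odd $p$ we take $q=2$, so that $R_{p,q}=\Z[1/2]$. For $p=2$ we take $q=7$. Then $R_{2,7}=\Z[1/7,\tfrac{1+\sqrt{-7}}{2}]$, which embeds in the $2$-adic integers.

\begin{corollary}
For every non-trivial finite $p$-group $P$, there are $p$-nilpotent groups $G$ and $H$ with Sylow subgroup $P$ such that $N_G(P)/P$ is abelian, $N_H(P)/P$ is not, and the two groups have different numbers of Sylow $p$-subgroups. Their group rings are isomorphic over the $p$-adic integers and over every field of characteristic $p$. If $p$ is odd, they are also isomorphic over every field of characteristic other than $2$.
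\end{corollary}

The different treatment of $p=2$ is necessary. If $|P|=2$, then the number of Sylow $2$-subgroups is the number of involutions. By the Frobenius--Schur formula, this number is determined by the real group algebra. Hence no subring of $\mathbb{R}$ can serve as the coefficient ring in that case.

Nor can the excluded characteristic $q$ be added to Theorem~\ref{thm:main}, since the characteristics $p$ and $q$ together do detect the property.

\begin{proposition}
Let $G=K\rtimes P$ and $H=L\rtimes P$, where $|P|=p$ and $K$ and $L$ are $q$-groups for a prime $q\neq p$. If $\overline{\F}_qG\cong\overline{\F}_qH$, then $|N_G(P)|=|N_H(P)|$. If also $\overline{\F}_pG\cong\overline{\F}_pH$, then $N_G(P)/P$ is abelian if and only if $N_H(P)/P$ is.
\end{proposition}

\begin{proof}
Let $k:=\overline{\F}_q$. Up to conjugacy, the primitive idempotents of $kG$ are the idempotents $e_\theta\in kP$ of the linear characters $\theta$ of $P$. The module $kGe_\theta$ has the basis $\{ue_\theta:u\in K\}$, and $g\cdot ue_\theta=\theta(g)(gug^{-1})e_\theta$ for $g\in P$. So $\dim e_\theta kGe_\theta$ is the number of orbits of $P$ on $K$, which is
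\[
\frac{|K|+(p-1)\,|C_K(P)|}{p}.
\]
Thus $kG$ determines $|C_K(P)|$. As explained after Theorem~\ref{thm:glauberman}, the algebra $\overline{\F}_pG$ determines the class number of $C_K(P)$. These two numbers decide whether $C_K(P)$ is abelian.
\end{proof}

We do not know whether, for arbitrary finite groups, the group algebras over all fields together determine the number of Sylow $p$-subgroups or the commutativity of $N_G(P)/P$. Our examples also depend on a large normal $p'$-subgroup, and so they leave open the restriction of Hanaki's question to groups with $O_{p'}(G)=1$.

\end{document}
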